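\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\zt}{\tilde{\zeta}}
\newcommand{\ft}{\tilde{\phi}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{Reducible cubics, involutions and quaternionic\\ K\"ahler manifolds of co-homogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
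Cort\'es, Dyckmanns, J\"ungling and Lindemann showed that the complete projective special real manifolds with reducible cubic potential form four series, and that the q-map turns one of them into complete quaternionic K\"ahler manifolds of co-homogeneity one. We give short proofs of both results. In place of the curvature tensor of the quaternionic K\"ahler metric we use two isometric involutions. In every dimension they lead to the same K\"ahler surface, whose scalar curvature is visibly non-constant. The argument also covers a second series, for which co-homogeneity one had been expected.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $h$ be a homogeneous cubic polynomial on $\bR^{n+1}$. A \emph{projective special real manifold} with \emph{cubic potential} $h$ is a connected open subset $\cH$ of the hypersurface $\{h=1\}$ on which $-\frac13\p^2h$ induces a Riemannian metric $g_\cH$. The notion comes from five-dimensional supergravity \cite{GST}. The \emph{r-map} \cite{DV} assigns to $\cH$ a projective special K\"ahler manifold $\bar M$ of dimension $2n+2$, and the \emph{c-map} \cite{FS} assigns to $\bar M$ a quaternionic K\"ahler manifold $\bar N$ of dimension $4n+8$. The passage from $\cH$ to $\bar N$ is known as the \emph{q-map}. It preserves completeness \cite{CHM}.

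Cort\'es, Dyckmanns, J\"ungling and Lindemann \cite{CDJL} studied the case in which $h$ has a linear factor. Their first result is a classification, which extends the case of surfaces treated in \cite{CDL}.

\begin{Th}[{\cite[Thm.\ 2]{CDJL}}]\label{class:Thm}
For $n\ge2$, the following four hypersurfaces of $\bR^{n+1}$ represent, without repetition, the linear equivalence classes of complete projective special real manifolds with reducible cubic potential:
\begin{itemize}
\item[a)] $\{ x_{n+1}(\sum_{i=1}^{n-1} x_i^2-x_n^2)=1,\ x_{n+1}<0,\ x_n>0\}$,
\item[b)] $\{ (x_1+ x_{n+1})(\sum_{i=1}^{n} x_i^2-x_{n+1}^2)=1,\ x_1+x_{n+1}<0\}$,
\item[c)] $\{ x_1(\sum_{i=1}^{n} x_i^2-x_{n+1}^2)=1,\ x_1<0,\ x_{n+1}>0\}$,
\item[d)] $\{ x_1(x_1^2-\sum_{i=2}^{n+1} x_i^2)=1,\ x_1>0\}$.
\end{itemize}
\end{Th}

The series a) and b) lead to homogeneous quaternionic K\"ahler manifolds. The main result concerns the other two.

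\begin{Th}\label{main:Thm}
Let $n\ge1$, let $\cH$ be the hypersurface c) or d), and let $\bar N$ be its image under the q-map. Then $\bar N$ is a complete quaternionic K\"ahler manifold of negative scalar curvature. It is not locally homogeneous, and its full isometry group acts with co-homogeneity one.
\end{Th}

For d) this is \cite[Thm.\ 3]{CDJL}. For c) it is stated in \cite{CDJL} as an expectation, as it was earlier for $n=2$ in \cite{CDL}. We are not aware of a previous proof in that case.

The difficulty lies in excluding additional isometries. In \cite{CDJL} this is done by deriving the Levi-Civita connection and the curvature tensor $R$ of a general q-map space, expressing $\|R\|^2$ through three invariants of $\bar M$, and evaluating these for the series d). The norm of the curvature tensor is also the tool used for one-loop deformed c-map metrics in \cite{CST,CGS}.

Our proof rests on the fact that local homogeneity passes to the fixed point set of an isometric involution. Two changes of sign give fixed point sets
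\[
\bar N\ \supset\ \bar M\times\bR H^2\ \supset\ \bar M_0\times\bR H^2 .
\]
Here $\bR H^2$ is a hyperbolic plane, the products are Riemannian, and $\bar M_0$ is the K\"ahler surface defined by the cubic $uv(u+v)$, for both series and all $n$. It remains to see that $\bar M_0$ has non-constant scalar curvature. This amounts to evaluating the trace of a product of two $2\times2$ matrices at two points, and it is the only curvature calculation in the paper. Theorem \ref{class:Thm} is proved by reading off the signature of the quadratic factor from a plane section. This avoids the lists of non-degenerate and hyperbolic polynomials in \cite{CDJL} and the completeness criterion of \cite{CNS}.

Several of the ingredients are known. That a homogeneous c-map space should come from a homogeneous special K\"ahler manifold was argued by de Wit, Vanderseypen and Van Proeyen \cite{DV,DVV} from their analysis of the isometries of c-map spaces. We do not rely on that analysis. Fixed point sets are used in \cite{CHM} to produce totally geodesic submanifolds, and the totally geodesic product $\bar M\times\bR H^2$ appears in \cite{CGS}. The homogeneity of complete totally geodesic submanifolds of homogeneous spaces is classical \cite[Ch.\ VII, \S8]{KN}. Scalar curvature was used in \cite{CDL} to detect inhomogeneous r-map spaces. The isometries which bound the co-homogeneity from above are those of \cite{DVV,CHM,CDJL}, and we construct them in Appendix \ref{app}. The only result of special geometry that we quote without proof is that the q-map metric is well defined and quaternionic K\"ahler of negative scalar curvature (Theorem \ref{FS:Thm}).

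\section{Complete projective special real manifolds with reducible cubic potential}

\subsection{The metric on the cone}
Let $\cH$ be a connected open subset of $\{h=1\}$. On the cone $U=\bR^{>0}\cdot\cH$ we consider the dilation invariant tensor
\[
g_U:=-\p^2\log h=\frac{dh^2}{h^2}-\frac{\p^2h}{h}.
\]
Euler's identities $dh_x(x)=3h(x)$ and $\p^2h_x(x,\cdot)=2dh_x$ show that $g_U=3(dr^2+g_\cH)$ under the diffeomorphism $\bR\times\cH\to U$, $(r,x)\mapsto e^rx$. Hence $g_\cH$ is positive definite, respectively complete, exactly when $g_U$ is.

Suppose that $h=LQ$, with $L$ linear and $Q(x)=\langle x,x\rangle$ quadratic. Then, at $x\in U$,
\begin{equation}\label{gU:Eq}
g_U(\xi,\xi)=\frac{L(\xi)^2}{L(x)^2}+4\frac{\langle x,\xi\rangle^2}{Q(x)^2}-2\frac{Q(\xi)}{Q(x)} .
\end{equation}
In the four cases of Theorem \ref{class:Thm}, $U$ is the convex cone $\Lambda\cap\{L>0\}$, where $\Lambda$ is the component of $\{Q>0\}$ specified in the following table.
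\begin{equation}\label{table:Eq}
\begin{array}{c|c|c|c}
 & L & Q & \Lambda\\ \hline
\text{a)} & -x_{n+1} & x_n^2-\sum_{i<n}x_i^2 & x_n>0\\[2pt]
\text{b)} & -x_1-x_{n+1} & x_{n+1}^2-\sum_{i\le n}x_i^2 & x_{n+1}<0\\[2pt]
\text{c)} & -x_1 & x_{n+1}^2-\sum_{i\le n}x_i^2 & x_{n+1}>0\\[2pt]
\text{d)} & x_1 & x_1^2-\sum_{i\ge2}x_i^2 & x_1>0
\end{array}
\end{equation}

\begin{Prop}\label{complete:Prop}
For all $n\ge1$ the hypersurfaces a)--d) are complete projective special real manifolds.
\end{Prop}

\begin{proof}
Put $g_\Lambda=-\p^2\log Q$, so that $g_U=(d\log L)^2+g_\Lambda$. In the cases b)--d) the form $Q$ is Lorentzian. For $x\in\Lambda$ and $\xi\perp x$, the value of $g_\Lambda$ at $x$ on the vector $tx+\xi$ is $2t^2-2Q(\xi)/Q(x)$, so $g_\Lambda$ is positive definite. It is invariant under dilations and under the Lorentz transformations preserving $\Lambda$. Together these act transitively on $\Lambda$, so $g_\Lambda$ is complete. A curve of finite length in $U$ therefore stays in a compact subset of $\Lambda$, and $\log L$ is bounded along it. Thus it stays in a compact subset of $U$, and $g_U$ is complete.

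In case a), $U$ is the Riemannian product of such a cone $(\Lambda',g_{\Lambda'})$ in $\bR^n$ and the complete half-line $(\bR^{>0},dL^2/L^2)$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{class:Thm}]
Let $\cH$ be complete, with potential $h=LQ$. Then $\cH$ is a whole component of $\{h=1\}$. Otherwise a smooth path in $\{h=1\}$, followed until it first leaves $\cH$, would have finite length and no limit in $\cH$. After changing the signs of both factors if necessary, $U$ is therefore a component of $\{L>0,\ Q>0\}$.

We claim that $Q$ has positive index one. If not, a point of $U$ lies in a plane $E$ on which $Q$ is positive definite. The half-plane $E\cap\{L>0\}$ is connected and contained in $\{L>0,\ Q>0\}$, so it lies in $U$. Choose $0\neq\xi\in E\cap\ker L$ and a point $x\perp\xi$ of this half-plane. At $x$, equation \eqref{gU:Eq} gives $g_U(\xi,\xi)=-2Q(\xi)/Q(x)<0$, a contradiction.

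Consequently $\{Q>0\}$ consists of two convex cones $\pm\Lambda$, labelled so that $U=\Lambda\cap\{L>0\}$. By \eqref{gU:Eq}, $L$ is injective on the radical of $Q$. This leaves two possibilities.

If the radical is a line, then it is complementary to $\ker L$, and $Q$ is Lorentzian on $\ker L$. This is case a).

If the radical is zero, then $Q$ is Lorentzian and $L=\langle\ell,\cdot\rangle$ for some $\ell\ne0$. When $Q(\ell)\ge0$, the vector $\ell$ lies in the closure of $\Lambda$, since $U\neq\emptyset$. Hence the sign of $Q(\ell)$ determines $\ell$ up to a positive factor and a Lorentz transformation preserving $\Lambda$. The positive factor in $h$ is removed by a dilation. According as $Q(\ell)$ is zero, negative or positive, we obtain b), c) or d).

Finally, a linear equivalence of the hypersurfaces identifies their cones and hence their potentials. In the cases b)--d), $Q$ has rank $n+1\ge3$ and is irreducible. So the factorization $h=LQ$ with $L|_U>0$ is unique up to $(L,Q)\mapsto(tL,Q/t)$, $t>0$. The rank of $Q$ now separates these cases from a), and the sign of $Q(\ell)$ separates them from each other. Proposition \ref{complete:Prop} shows that all four occur.
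\end{proof}

\section{Fixed point sets and the q-map}

\subsection{The supergravity r-map}
Let $\cH\subset\bR^{n+1}$ be a projective special real manifold with cone $U$, and let $G=(G_{\mu\nu})$ be the matrix of $g_U$. The r-map gives the tube domain $\bar M=\bR^{n+1}+iU$, with coordinates $X=y+ix$ and K\"ahler potential $-\log h(x)$. Its metric is
\begin{equation}\label{r:Eq}
g_{\bar M}=\frac14\sum G_{\mu\nu}(x)\,(dx_\mu dx_\nu+dy_\mu dy_\nu).
\end{equation}
The Ricci form of a K\"ahler metric is $-i\p\bar\p\log\det(g_{\mu\bar\nu})$. Since $G$ depends only on $x$, taking the trace gives
\begin{equation}\label{scal:Eq}
\scal_{\bar M}=-4\tr\big(G^{-1}\,\p^2\log\det G\big).
\end{equation}

We denote by $\Gamma$ the group of all $B\in\mathrm{GL}(n+1,\bR)$ such that $BU=U$ and $h\circ B=\lambda h$ for some $\lambda>0$. For $B\in\Gamma$ and $b\in\bR^{n+1}$, the map $X\mapsto BX+b$ changes the K\"ahler potential by a constant and is thus an isometry of $\bar M$.

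\subsection{The supergravity c-map}
On $M=\{z=(z^0,z')=z^0(1,X)\mid z^0\in\bC^*,\ X\in\bar M\}$ consider the function $F(z)=h(z')/z^0$. Let $F''$ be its holomorphic Hessian matrix, and put
\begin{equation}\label{N:Eq}
N=2\operatorname{Im}F'',\qquad \cN=\cR+i\cI=\overline{F''}+i\,\frac{(Nz)(Nz)^t}{z^tNz}.
\end{equation}
The real symmetric matrices $\cR$ and $\cI$ depend only on $X$. For $p=(\zeta,-\zt)\in\bR^{n+2}\times\bR^{n+2}$ we set
\[
\hat H_X(p)=\zeta^t\cI\zeta+(\zt+\cR\zeta)^t\cI^{-1}(\zt+\cR\zeta).
\]
Let $\Omega((a,b),(a',b'))=a^tb'-b^ta'$ be the standard symplectic form, so that $-\Omega(p,dp)=\zeta^td\zt-\zt^td\zeta$. The image of $\cH$ under the q-map is the manifold $\bar N=\bar M\times\bR^{>0}\times\bR\times\bR^{2n+4}$, with coordinates $(X,\rho,\ft,p)$ and the Ferrara--Sabharwal metric
\begin{equation}\label{FS:Eq}
g_{\bar N}=g_{\bar M}+\frac{d\rho^2+\big(d\ft-\Omega(p,dp)\big)^2}{4\rho^2}+\frac{\hat H_X(dp)}{2\rho}.
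\end{equation}

\begin{Th}[{\cite{FS,DV}; see also \cite{CHM,ACDM}}]\label{FS:Thm}
For every projective special real manifold, $z^tNz$ has no zeros on $M$, the matrix $\cI$ is positive definite, and $g_{\bar N}$ is a quaternionic K\"ahler metric of negative scalar curvature.
\end{Th}

Let $\pi:\bar N\to U$ be the projection to $x=\operatorname{Im}X$. The next statement is proved in Appendix \ref{app}.

\begin{Prop}\label{isom:Prop}
Two points of $\bar N$ whose images under $\pi$ lie in the same $\Gamma$-orbit are related by an isometry of $\bar N$.
\end{Prop}

It implies the completeness theorem of \cite{CHM} for the q-map.

\begin{Cor}\label{complete:Cor}
If $\cH$ is complete, then so is $\bar N$.
\end{Cor}

\begin{proof}
Let $\gamma:[0,T)\to\bar N$ be a unit speed geodesic with $T<\infty$. Since $g_{\bar N}\ge\frac14\pi^*g_U$ and $g_U$ is complete, $\pi\circ\gamma$ stays in a compact set $K\subset U$. By Proposition \ref{isom:Prop}, each point of $\pi^{-1}(K)$ can be moved by an isometry into the compact set $\{(ix,1,0,0)\mid x\in K\}$. So there is an $\varepsilon>0$ such that every unit speed geodesic starting in $\pi^{-1}(K)$ exists for time $\varepsilon$. Hence $\gamma$ extends beyond $T$.
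\end{proof}

\subsection{Involutions of locally homogeneous manifolds}

\begin{Def}\label{lh:Def}
A connected Riemannian manifold is \emph{locally homogeneous} if every tangent vector is the value of a Killing field defined near its base point.
\end{Def}

A homogeneous manifold has this property, because its isometry group is a transitive Lie group. Killing fields annihilate the scalar curvature, so a locally homogeneous manifold has constant scalar curvature.

\begin{Lem}\label{fix:Lem}
Let $\sigma$ be an isometry of a locally homogeneous manifold with $\sigma^2=\mathrm{id}$. Then every component $S$ of its fixed point set is locally homogeneous in the induced metric.
\end{Lem}

\begin{proof}
Given $\xi\in T_sS$, choose a Killing field $K$ near $s$ with $K_s=\xi$. As $d\sigma(\xi)=\xi$, the Killing field $\frac12(K+\sigma_*K)$ also has the value $\xi$ at $s$. Its local flow commutes with $\sigma$ and therefore preserves $S$. So it restricts to a Killing field of $S$ near $s$.
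\end{proof}

\subsection{Example: The cubic $uv(u+v)$}
Let $\bar M_0$ be the K\"ahler surface \eqref{r:Eq} defined by $h_0=uv(u+v)$ on the quadrant $\{u>0,\ v>0\}$.

\begin{Lem}\label{scal:Lem}
The scalar curvature of $\bar M_0$ is not constant.
\end{Lem}

\begin{proof}
Put $w=u+v$ and $f=u^2+v^2+w^2$. Then
\[
G=\begin{pmatrix}u^{-2}+w^{-2}&w^{-2}\\ w^{-2}&v^{-2}+w^{-2}\end{pmatrix},\qquad
G^{-1}=\frac1f\begin{pmatrix}u^2(v^2+w^2)&-u^2v^2\\ -u^2v^2&v^2(u^2+w^2)\end{pmatrix},
\]
and $\det G=f/h_0^2$. Thus $\p^2\log\det G=2G+\p^2\log f$, and \eqref{scal:Eq} becomes
\[
\scal_{\bar M_0}=-16-4s,\qquad s=\tr(G^{-1}\p^2\log f).
\]
The displayed formula for $G^{-1}$ extends $s$ continuously to $\bR^2\setminus\{0\}$. At $(1,1)$ we have
\[
G^{-1}=\frac16\begin{pmatrix}5&-1\\-1&5\end{pmatrix},\qquad
\p^2\log f=-\frac13\begin{pmatrix}1&2\\2&1\end{pmatrix},
\]
so $s=-\frac13$. At the boundary point $(0,1)$ we have $G^{-1}=\operatorname{diag}(0,\frac12)$ and $\p_v^2\log f=-2$, so $s=-1$. Hence $s$ is not constant on the open quadrant.
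\end{proof}

\subsection{Two series of co-homogeneity one}

\begin{proof}[Proof of Theorem \ref{main:Thm}]
By Theorem \ref{FS:Thm}, Proposition \ref{complete:Prop} and Corollary \ref{complete:Cor}, $\bar N$ is a complete quaternionic K\"ahler manifold of negative scalar curvature.

Suppose that $\bar N$ is locally homogeneous. By \eqref{FS:Eq}, the involution $p\mapsto-p$ is an isometry. Its fixed point set $\{p=0\}$ carries the metric
\[
g_{\bar M}+\frac{d\rho^2+d\ft^2}{4\rho^2},
\]
so it is the Riemannian product of $\bar M$ and a hyperbolic plane $\bR H^2$. This product is locally homogeneous by Lemma \ref{fix:Lem}.

Next let $\tau\in\Gamma$ change the signs of all coordinates except $x_1,x_{n+1}$ in case c), and except $x_1,x_2$ in case d). (For $n=1$ it is the identity.) On the plane $E$ fixed by $\tau$ we use the linear coordinates
\[
\text{c)}\quad (u,v)=(-2x_1,\ x_1+x_{n+1}),\qquad\qquad
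\text{d)}\quad (u,v)=(x_1-x_2,\ x_1+x_2).
\]
In both cases $h|_E=\frac12uv(u+v)$ and $U\cap E=\{u>0,\ v>0\}$. The isometry $X\mapsto\tau X$ of $\bar M$ has the fixed point set $E+i(U\cap E)$. The induced metric has K\"ahler potential $-\log h|_E$, so this set is $\bar M_0$. Applying Lemma \ref{fix:Lem} to $\tau\times\mathrm{id}$, we find that $\bar M_0\times\bR H^2$ is locally homogeneous. Its scalar curvature is then constant, contrary to Lemma \ref{scal:Lem}.

So $\bar N$ is not locally homogeneous. In particular, its isometry group is not transitive. The orbits of the full isometry group are closed and $\bar N$ is connected, so there is no open orbit.

On the other hand, $\Gamma$ contains a group preserving $h$ and acting on the variables $x_2,\ldots,x_{n+1}$, namely the orthochronous Lorentz group $\mathrm O^+(1,n-1)$ in case c) and $\mathrm O(n)$ in case d). This group has orbits of dimension $n-1$ in $\cH$, which are hyperbolic spaces or spheres. Since $\Gamma$ also contains the dilations, one of its orbits contains a hypersurface of $U$. By Proposition \ref{isom:Prop}, the preimage of this hypersurface under $\pi$ lies in a single orbit of the isometry group of $\bar N$. The minimal codimension of an orbit is therefore exactly one.
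\end{proof}

\begin{Rem}
One often calls a manifold locally homogeneous if any two points have isometric neighbourhoods, by an isometry matching the points. A complete simply connected manifold with this property is homogeneous \cite{S}. Our $\bar N$ is complete, and it is contractible because $U$ is convex. So Theorem \ref{main:Thm} holds with this definition as well.
\end{Rem}

\appendix
\section{Isometries of manifolds in the image of the q-map}\label{app}
To prove Proposition \ref{isom:Prop} it suffices to show two things: isometries of $\bar N$ act transitively on each fibre of $\bar N\to\bar M$, and each map $X\mapsto BX+b$ with $B\in\Gamma$, $b\in\bR^{n+1}$ lifts to an isometry of $\bar N$.

\subsection*{The c-map}
For $r>0$, $c\in\bR$ and $p_0\in\bR^{2n+4}$, the map
\[
(X,\rho,\ft,p)\mapsto\big(X,\ r^2\rho,\ r^2\ft+r\Omega(p_0,p)+c,\ rp+p_0\big)
\]
multiplies $d\ft-\Omega(p,dp)$ by $r^2$ and hence preserves \eqref{FS:Eq}. These maps are transitive on each fibre, which proves the first assertion.

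For the second, let $C=\{(z,\p F(z))\mid z\in M\}\subset\bC^{2n+4}$. This is a cone with $C/\bC^*=\bar M$. The following lemma uses the geometric interpretation of $\cN$ given in \cite{CHM}.

\begin{Lem}\label{lift:Lem}
Let $A\in\mathrm{Sp}(\bR^{2n+4})$ satisfy $AC=C$, and suppose that the induced map $\bar A$ of $\bar M$ is an isometry. Then $(X,\rho,\ft,p)\mapsto(\bar AX,\rho,\ft,Ap)$ is an isometry of $\bar N$.
\end{Lem}

\begin{proof}
By \eqref{FS:Eq} we only need to show that $\hat H_{\bar AX}(Ap)=\hat H_X(p)$. Let $W_X=\{(a,\cN a)\mid a\in\bC^{n+2}\}$, and let $Z=(z,\p F(z))=(z,F''z)$ be a point of $C$ over $X$. By \eqref{N:Eq} we have $\cN z=F''z$, and $\cN a=\overline{F''}a$ whenever $z^tNa=0$. The vectors $(a,\overline{F''}a)$, $a\in\bC^{n+2}$, form the complex conjugate of $T_ZC$, and $\Omega(Z,(a,\overline{F''}a))=-iz^tNa$. Since $z^tNz\neq0$, it follows that
\[
W_X=\bC Z\oplus\{Y\in\overline{T_ZC}\mid\Omega(Z,Y)=0\}.
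\]
As $A$ is real, symplectic and preserves $C$, we conclude that $AW_X=W_{\bar AX}$.

Each $p=(\zeta,-\zt)$ is the real part of a unique $Y=(a,\cN a)\in W_X$, given by $a=\zeta+i\cI^{-1}(\zt+\cR\zeta)$. For this vector,
\[
\hat H_X(p)=a^t\cI\bar a=\tfrac i2\,\Omega(Y,\bar Y).
\]
The vector of $W_{\bar AX}$ with real part $Ap$ is $AY$, and the last expression is unchanged when $Y$ is replaced by $AY$.
\end{proof}

\subsection*{The q-map}
Let $B\in\Gamma$ with $h\circ B=\lambda h$, and let $b\in\bR^{n+1}$. The real linear map
\[
D(z^0,z')=\lambda^{-1/2}(z^0,\ Bz'+z^0b)
\]
preserves $M$ and induces the isometry $X\mapsto BX+b$ of $\bar M$. The difference
\[
P(z):=F(Dz)-F(z)=\frac{h(Bz'+z^0b)-h(Bz')}{\lambda z^0}
\]
is a quadratic form with real coefficients, because the numerator is a real cubic divisible by $z^0$. Hence
\[
A(z,\eta):=\big(Dz,\ (D^t)^{-1}(\eta+\p P(z))\big)
\]
is a real linear symplectic map. Differentiating $F\circ D=F+P$ gives $A(z,\p F(z))=(Dz,(\p F)(Dz))$. Thus $AC=C$ and $\bar AX=BX+b$, and Lemma \ref{lift:Lem} provides the required lift. This proves Proposition \ref{isom:Prop}. \qed

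\end{document}
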